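# Unitary equivalence of matrices over spaces when eigenvalues cross

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedman and Park found a complete cohomological obstruction to unitary equivalence of normal matrices over a CW complex, assuming that no eigenvalue is ever repeated. We extend their theorem to matrices with repeated eigenvalues, provided that the interior of the degeneracy locus has dimension at most three. We also classify all normal matrices over a compact space of dimension at most three up to approximate unitary equivalence, and we determine the range of the invariant. The classification extends to dimension $2m$ when every eigenvalue has multiplicity at least $m$. These dimension bounds are sharp.

## 1. Introduction

Throughout, $X$ is a paracompact Hausdorff space and $\dim$ is covering dimension. Cohomology is Čech cohomology, with integer coefficients unless indicated. A *matrix over $X$* is an element of $M_n(C(X))$. For compact $X$ we write $A\approx B$ (*approximate unitary equivalence*) if $\inf_U\|UAU^*-B\|=0$, where $U$ ranges over the unitary matrices over $X$.

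### Previous results

Building on Grove and Pedersen [GP], Friedman and Park [FP1, Theorem 3.2] considered normal matrices $A,B$ over a CW complex that have the same characteristic polynomial and are multiplicity free. They proved that $A$ and $B$ are unitarily equivalent if and only if a class in $H^2(X;\Pi_{A,B})$ vanishes, where $\Pi_{A,B}$ is a local system with fibre $\mathbb Z^n$. They asked how many equivalence classes there are, and what can be said when eigenvalues are repeated.

In [FP2] they showed that the classes are in bijection with $H^2(X)^{n-1}$ if $\dim X\le3$ and the characteristic polynomial splits globally into everywhere distinct linear factors. Zhu [Zh] extended the obstruction to compact operators, again with distinct eigenvalues.

For repeated eigenvalues, Thomsen [Th] showed that self-adjoint matrices with the same eigenvalues are approximately unitarily equivalent if $X$ is compact, $\dim X\le 2$ and $H^2(X)=0$. Xue [Xu] showed that these conditions characterize the compact spaces over which every self-adjoint matrix is approximately diagonalizable. Those results concern spaces that carry no obstruction. Here we give complete invariants when obstructions and repeated eigenvalues occur together.

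### Exact equivalence

For arbitrary matrices $A,B$ over $X$, put
$$H_x(A,B)=\{T(x): T \text{ is continuous near } x,\ TA=BT,\ TA^*=B^*T\}.$$
Let $\Delta_A$ be the set of $x$ for which the commutant of $\{A(x),A(x)^*\}$ in $M_n(\mathbb C)$ is noncommutative. For normal $A$, this is the set where $A$ has a repeated eigenvalue. In Section 3 we define a sheaf $\mathcal K_A$ with stalks $K_0(H_x(A,A))$.

**Theorem A.** *Let $A,B\in M_n(C(X))$. Suppose that every closed subset of $X$ contained in the interior of $\Delta_A$ has dimension at most $3$. Then $A$ and $B$ are unitarily equivalent if and only if*

1. *$\dim H_x(A,A)=\dim H_x(A,B)=\dim H_x(B,B)$ for every $x$, and*
2. *a class $\theta(A,B)\in H^2(X;\mathcal K_A)$, defined whenever (1) holds, vanishes.*

The hypothesis holds for all matrices if $\dim X\le3$. It holds in every dimension for normal matrices that are multiplicity free on a dense set. In the setting of [FP1, Theorem 3.2], condition (1) is automatic and $\theta$ is the Friedman–Park class, so Theorem A contains that theorem. Condition (1) expresses local unitary equivalence. The example over $\mathbb R$ in the introduction of [FP1] shows that a local condition is unavoidable.

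### Approximate equivalence

For approximate equivalence no local condition is needed, and we obtain a full classification. Let $X$ be compact and let $\mu\in C(X)[\lambda]$ be any monic polynomial of degree $n\geq1$. Choose a disc $D=\{|\lambda|\le R\}$ with all roots in its interior, and put
$$Y=\{(x,\lambda):\mu(x,\lambda)=0\},\qquad \Omega=(X\times D)\setminus Y .$$
Let $\widehat K^1(\Omega)$ and $\widehat H^3(\Omega)$ be the inverse limits of $K^1(L)$ and $H^3(L)$ over the compact sets $L\subset\Omega$. Let $\mathcal N(\mu)$ be the set of normal matrices with characteristic polynomial $\mu$. For $A\in\mathcal N(\mu)$, the function $\lambda-A(x)$ is invertible on $\Omega$. It defines the *resolvent class*
$$\kappa(A)=[\lambda-A]\in\widehat K^1(\Omega).$$

Call a class in $\widehat K^1(\Omega)$ *admissible* if it has the following two properties.

- **(a)** For every $x$ and every root $z$ of $\mu(x,\cdot)$, its restriction to a small circle about $z$ in $\{x\}\times D$ is the multiplicity of $z$. Here $K^1(S^1)=\mathbb Z$ by the winding number of the determinant.
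- **(b)** Its restriction to $X\times\partial D$ is $n[\lambda]$.

**Theorem B.** *Let $X$ be compact, and let $m\geq 1$ be the least multiplicity of a root of $\mu$ at any point.*

1. *If $\dim X\le\max(3,2m)$, then $\kappa$ is a bijection from $\mathcal N(\mu)/{\approx}$ onto the set of admissible classes.*
2. *In any dimension, $\kappa$ is injective on $\mathcal N(\mu)/{\approx}$ if the set where $\mu$ has a repeated root has a closed neighbourhood of dimension at most $3$.*
3. *If $k\geq1$, $\dim X\le 2k$ and $A,B\in\mathcal N(\mu)$, then $\kappa(A)=\kappa(B)$ if and only if $A^{\oplus k}\approx B\oplus A^{\oplus(k-1)}$.*

In dimension at most three the invariant is a single cohomology class. Fix a generator $x_3$ of $H^3(GL_\infty(\mathbb C))$ and put
$$\gamma(A)=(\lambda-A)^*x_3\in\widehat H^3(\Omega).$$
For smooth $A$, its real image is represented by $\pm\frac1{24\pi^2}\operatorname{tr}\big((G^{-1}dG)^3\big)$, where $G=\lambda-A$.

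**Corollary C.** *Let $X$ be compact with $\dim X\le3$. For every monic $\mu$, the map $\gamma$ is a bijection from $\mathcal N(\mu)/{\approx}$ onto the group*
$$\Gamma(\mu)=\ker\big(\widehat H^3(\Omega)\to H^3(X\times\partial D)\big).$$
*Moreover:*

1. *If all roots are simple, then $\approx$ is unitary equivalence, and $\Gamma(\mu)$ is the kernel of the transfer $H^2(Y)\to H^2(X)$.*
2. *If $X$ is a closed oriented manifold of dimension $d\in\{2,3\}$, then $\Gamma(\mu)\cong\ker\big(\check H_{d-2}(Y)\to H_{d-2}(X)\big)$, where $\check H_*$ is Čech homology.*
3. *A self-adjoint $A$ is a limit of unitarily diagonalizable matrices if and only if $\gamma(A)=0$.*

For compact $X$, part (1) extends the count in [FP2] to arbitrary monodromy. By part (2), over a closed connected oriented surface the classes form $\mathbb Z^{k-1}$, where $k$ is the number of components of $Y$, however singular $Y$ is.

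Eigenvalue crossings of Hermitian matrices over a $3$-manifold can persist under perturbation. Call a smooth Hermitian $A$ over such a manifold *generic* if at each $x\in\Delta_A$:

- exactly one eigenvalue is repeated, and it is double;
- compressing $dA_x$ to its eigenspace and taking the traceless part gives an isomorphism from $T_xX$ to the traceless Hermitian $2\times2$ matrices.

**Corollary D.** *Two generic Hermitian matrices over a closed smooth $3$-manifold are unitarily equivalent if and only if they have the same characteristic polynomial and the same class $\gamma$.*

Section 7 shows that the bound $3$ in Theorem A is sharp, and that the bound $\max(3,2m)$ in Theorem B is sharp for every $m$.

### Sources of ideas

The class $\kappa$ is an analogue of the Brown–Douglas–Fillmore index [BDF]. The $3$-form above is familiar as an invariant of Green's functions [Vo], and homology classes in degree one describe two-band semimetals in [MT]. The dimension test in Theorem A follows the similarity criterion of [GB]. Lemma 2.1 is a stable range statement of a familiar kind [Ph, RT], and the thresholds $3$ and $\frac12\dim X$ also occur for Hilbert modules in [RT].

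The main step in Theorem B is Proposition 4.2. It groups nearby eigenvalues into clusters and identifies the $K$-theory of the resulting commutant with that of the resolvent set.

## 2. Projections in fields of matrix algebras

We use the following case of Michael's theorem [Mi, Theorem 1.2].

**Selection theorem.** *Let $X_0\subset X$ be closed, and suppose that every closed subset of $X$ disjoint from $X_0$ has dimension at most $d$. Let $\Phi(x)$, $x\in X$, be nonempty compact $(d-1)$-connected smooth submanifolds of a Euclidean space, of finitely many isometry types. Suppose that every point of every $\Phi(x)$ is the value at $x$ of a continuous selection defined near $x$. Then every continuous selection over $X_0$ extends to $X$.*

Michael's hypotheses hold because local selections give lower semicontinuity, and finiteness of the set of isometry types makes the family equi-$LC^{d-1}$.

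A *field* $\mathcal C$ is a family of $*$-subalgebras $\mathcal C_x\subset M_r(\mathbb C)$ containing $1$, such that every element of $\mathcal C_x$ is the value at $x$ of a local section. A *section* is a continuous matrix function $a$ with $a(y)\in\mathcal C_y$ throughout its domain.

Let $\Sigma_x$ index the simple summands of $\mathcal C_x$. For elements of $M_k(\mathcal C_x)$, the symbols $\operatorname{tr}$, $\det$ and $\operatorname{rk}$ denote $\Sigma_x$-tuples, computed in the irreducible representations. Inequalities between tuples are entrywise.

A *projection* is a global projection-valued section of some $M_k(\mathcal C)$. We pad with zeros when necessary. We write $e\sim f$ if $v^*v=e$ and $vv^*=f$ for a global section $v$. We call $e$ *full* if $\operatorname{rk}e\ge1$ everywhere.

Partial isometries extend locally. Suppose that $v_0\in M_k(\mathcal C_x)$ satisfies $v_0^*v_0=e(x)$ and $v_0v_0^*\le f(x)$. Take a local section $a$ through $v_0$ and set
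$$b=fae,\qquad v=b\,(b^*b+1-e)^{-1/2}. \tag{2.1}$$
Then $v(x)=v_0$, and near $x$ we have $v^*v=e$ and $vv^*\le f$. If $vv^*=f$ at $x$, then the same holds nearby.

**Lemma 2.1.** *Let $X$ be compact and let $e,f,g$ be projections.*

1. *If $\operatorname{rk}f-\operatorname{rk}e\ge m$ and $\dim X\le2m+1$, then $e$ is equivalent to a subprojection of $f$.*
2. *If $e\oplus g\sim f\oplus g$, $\operatorname{rk}e\ge m$ and $\dim X\le 2m$, then $e\sim f$.*

*Proof.* (1) The set $\Phi(x)=\{v\in M_k(\mathcal C_x):v^*v=e(x),\ vv^*\le f(x)\}$ is a product of Stiefel manifolds $U(b)/U(b-a)$ with $b-a\ge m$. It is therefore $2m$-connected. Its isometry type in the Hilbert–Schmidt metric is determined by the ranks and by the multiplicities of the summands of $\mathcal C_x$, so only finitely many types occur. By (2.1), the selection theorem applies. It also extends any selection given on a closed set.

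(2) Let $w^*w=e\oplus g$ and $ww^*=f\oplus g$. Both $v_0=0\oplus g$ and $v_1=w(0\oplus g)$ embed $0\oplus g$ in $f\oplus g$. Since $\dim(X\times[0,1])\le2m+1$, the relative form of (1) joins them by a path $v_t$ of such embeddings. Then $(f\oplus g)-v_tv_t^*$ is a norm-continuous path of projections from $f\oplus0$ to $w(e\oplus0)w^*$. Homotopic projections are equivalent. ∎

Next we define a first Chern class, using three sheaves of abelian groups:

- $\mathcal T$ consists of the functions $x\mapsto t(x)\in\mathbb R^{\Sigma_x}$ that are locally of the form $\operatorname{tr}h$ for a self-adjoint section $h$.
- $\mathcal K\subset\mathcal T$ consists of the integer-valued functions.
- $\mathcal U$ consists of the functions that are locally of the form $\exp(2\pi it)$ with $t\in\mathcal T$.

The sequence $0\to\mathcal K\to\mathcal T\to\mathcal U\to0$ is exact. The sheaf $\mathcal T$ is fine, since it is a module over the continuous real functions. Hence
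$$H^1(X;\mathcal U)\cong H^2(X;\mathcal K).\tag{2.2}$$

Evaluation identifies the stalk $\mathcal K_x$ with $\mathbb Z^{\Sigma_x}=K_0(\mathcal C_x)$. It is onto because projections extend locally by functional calculus. For injectivity, suppose $\operatorname{tr}h(x)=0$. Then $h(x)$ is a sum of additive commutators. Extending their factors and subtracting gives a section that has the same traces as $h$ and vanishes at $x$. These traces are small near $x$, so they vanish there if they are integers.

We need two further facts.

**(F1)** *If $w$ is a unitary section of $eM_k(\mathcal C)e$, then $\det w:=\det(w+1-e)$ is a section of $\mathcal U$.* Indeed, $w+1-e$ has local logarithms.

**(F2)** *If $e$ is full, then every germ of $\mathcal T$ is the trace of a self-adjoint section of $eM_k(\mathcal C)e$. Consequently every germ of $\mathcal U$ is the determinant of a unitary section of this corner.* To see this, choose local sections $a_j$ with $\sum a_j^*ea_j=1$ at $x$. Multiplying them on the right by $(\sum a_j^*ea_j)^{-1/2}$ makes this identity hold near $x$. Then $\operatorname{tr}h=\operatorname{tr}\sum ea_jha_j^*e$.

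Suppose that $\operatorname{rk}e=\operatorname{rk}f$ everywhere. By (2.1), there are sections $v_i$ on an open cover with $v_i^*v_i=e$ and $v_iv_i^*=f$. By (F1), the functions $\det(v_i^*v_j)$ form a Čech cocycle in $\mathcal U$. Other choices change it by a coboundary. Let
$$\theta(e,f)\in H^2(X;\mathcal K)$$
be its class under (2.2).

**Lemma 2.2.** *Suppose that $\operatorname{rk}e=\operatorname{rk}f$.*

1. *If $e\oplus g\sim f\oplus g$ for some projection $g$, then $\theta(e,f)=0$.*
2. *Suppose that $e$ is full, and that every closed subset of $X$ contained in the open set $O=\{x: e(x)M_k(\mathcal C_x)e(x)\text{ is noncommutative}\}$ has dimension at most $3$. If $\theta(e,f)=0$, then $e\sim f$.*

*Proof.* (1) Using the sections $v_i\oplus g$ shows that $\theta(e,f)=\theta(e\oplus g,f\oplus g)$. A global partial isometry gives the trivial cocycle.

(2) The set $O$ is open because noncommuting elements extend to local sections. After refining the cover, (F2) lets us write
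$$\det(v_i^*v_j)=\det(w_i)\det(w_j)^{-1}$$
with $w_i$ unitary sections of the corner. Replacing $v_i$ by $v_iw_i$, we may assume that $\det(v_i^*v_j)=1$.

Let $S_x$ be the group of unitaries in $e(x)M_k(\mathcal C_x)e(x)$ whose determinant tuple is $1$. Then $\Phi(x)=v_i(x)S_x$ is independent of $i$. It is isometric to $S_x$, which is a product of special unitary groups and hence is $2$-connected. As before, only finitely many isometry types occur.

Every element of $S_x$ is a product of commutators of unitaries in the corner. Extending these unitaries by (2.1) extends it to a local section with values in the groups $S_y$. So every point of $\Phi(x)$ lies on a local selection.

On $X_0=X\setminus O$ each $\Phi(x)$ is a single point, and this defines a continuous selection there. The selection theorem with $d=3$ extends it to a global section $v$ with $v^*v=e$ and $vv^*=f$. ∎

## 3. Proof of Theorem A

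The algebras $H_x(A,A)$ form a field. Define $\mathcal K_A$ to be its sheaf $\mathcal K$.

Consider the field $\mathcal C_x=H_x(A\oplus B,A\oplus B)$ and its projections $e=1\oplus0$ and $f=0\oplus1$. The sections of $\mathcal C$ are exactly the continuous functions that commute with $A\oplus B$ and its adjoint. Thus $e\sim f$ if and only if $A$ and $B$ are unitarily equivalent.

Write $\operatorname{rk}e(x)=(a_\alpha)$ and $\operatorname{rk}f(x)=(b_\alpha)$. The spaces $H_x(A,A)$, $H_x(A,B)$ and $H_x(B,B)$ are the corners $e\mathcal C_xe$, $f\mathcal C_xe$ and $f\mathcal C_xf$. Their dimensions are
$$\sum a_\alpha^2,\qquad\sum a_\alpha b_\alpha,\qquad\sum b_\alpha^2 .$$
These agree if and only if $\sum(a_\alpha-b_\alpha)^2=0$. So condition (1) says that $\operatorname{rk}e=\operatorname{rk}f$. In particular it is necessary, and by (2.1) it is equivalent to local unitary equivalence.

Assume (1). Since $e+f=1$, the projection $e$ is full. By (F2), the sheaf $\mathcal K$ of $\mathcal C$ is then $\mathcal K_A$. Define $\theta(A,B)=\theta(e,f)$. The open set where $H_x(A,A)$ is noncommutative lies in $\Delta_A$, hence in its interior. Lemma 2.2 now proves the theorem. ∎

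Suppose that $A$ and $B$ are normal and multiplicity free, with the same characteristic polynomial. Their eigenprojections are locally continuous, so (1) holds. The sheaf $\mathcal K_A$ is the local system freely generated by the eigenvalues, which is $\Pi_{A,B}$ by [FP1, Proposition 5.1]. The $v_i$ are local sections of the Friedman–Park torus bundle, and the $\det(v_i^*v_j)$ are their transition functions. So over a CW complex, $\theta(A,B)$ is the primary obstruction to a section of that bundle, up to the usual sign convention.

## 4. Clusters of eigenvalues and the resolvent

From now on $X$ is compact, and $\mu,D,Y,\Omega$ are as in the introduction. A subscript $x$ denotes the fibre over $x$.

A *tube* is a set $N\subset X\times\operatorname{int}D$ with the following properties.

- **(T1)** Each $N_x$ is a finite disjoint union of convex open sets, and only finitely many different sets $N_x$ occur.
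- **(T2)** For each $x$, we have $N_x\subset N_y$ for all $y$ near $x$.
- **(T3)** $Y\subset N$, and every component of $N_x$ meets $Y_x$.

A tube is open, so $L_N=(X\times D)\setminus N$ is a compact subset of $\Omega$. The *mesh* of $N$ is the largest diameter of a component of a fibre.

**Lemma 4.1.** *There are tubes of arbitrarily small mesh. Every compact $L\subset\Omega$ lies in $L_N$ for all tubes $N$ of sufficiently small mesh.*

*Proof.* Let $W$ be a finite union of open discs. Repeatedly replace two intersecting members by the convex hull of their union, until the members are disjoint. This never increases the sum of the diameters. The result, $\operatorname{co}W$, is the smallest open set that contains $W$ and has convex components. In particular, $\operatorname{co}$ is monotone.

Given $\delta>0$, choose a finite open cover $\{O_i\}$ of $X$ and points $x_i$ such that $Y_x$ and $Y_{x_i}$ have Hausdorff distance less than $\delta$ for $x\in O_i$. Let $W_i$ be the open $\delta$-neighbourhood of $Y_{x_i}$, and put
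$$N_x=\operatorname{co}\bigcup_{i:\,x\in O_i}W_i .$$
Properties (T1)–(T3) hold by construction. The union lies in the $2\delta$-neighbourhood of $Y_x$, which is a union of at most $n$ discs. So the mesh is at most $4n\delta$, and $N\subset X\times\operatorname{int}D$ for small $\delta$.

The last assertion follows from (T3), because $\operatorname{dist}(\lambda,Y_x)$ has a positive minimum on $L$. ∎

Fix a tube $N$. Let $M\in M_r(C(X))$ be normal, and suppose that the spectrum of each $M(x)$ lies in $N_x$ and meets every component. For a component $c$ of $N_x$, let $P_c(x)$ be the corresponding spectral projection of $M(x)$. Put
$$\mathcal C_x=\bigoplus_cP_c(x)M_r(\mathbb C)P_c(x).$$

This is a field. Indeed, for $y$ near $x$ the spectrum of $M(y)$ lies in $N_x\subset N_y$. The spectral projections $Q_c(y)$ of $M(y)$ for the components $c$ of $N_x$ are continuous in $y$, and each lies under some $P_{c'}(y)$. Hence
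$$y\mapsto Q_c(y)\,T\,Q_c(y),\qquad T\in M_r(\mathbb C),\tag{4.1}$$
is a local section. Let $C$ be the C\*-algebra of global sections of $\mathcal C$. It contains $M$.

For a projection $e\in M_k(C)$, define
$$G_e(x,\lambda)=e(x)\big(\lambda-M(x)^{\oplus k}\big)e(x)+1-e(x).$$
By compactness, there is $\eta>0$ such that for every $x$, the open $\eta$-disc about each eigenvalue of $M(x)$ lies in $N_x$. By convexity, each component $c$ contains the $\eta$-neighbourhood of the convex hull of the eigenvalues in $c$. That hull contains the numerical range of every compression of $M(x)^{\oplus k}$ to a subspace of $\operatorname{ran}P_c(x)^{\oplus k}$. Therefore such compressions have their spectrum in $c$, and
$$\Big\|\big(G_e(x,\lambda)|_{\operatorname{ran}P_c(x)^{\oplus k}}\big)^{-1}\Big\|\le\max(1,\eta^{-1})\qquad\text{for }\lambda\notin c.\tag{4.2}$$

In particular, $G_e$ is invertible on $L_N$. The construction respects direct sums and homotopies, and $G_0=1$. So it defines a homomorphism
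$$\rho:K_0(C)\to K^1(L_N),\qquad\rho[e]=[G_e].$$
Let $s:X\to L_N$ be the map $s(x)=(x,R)$.

**Proposition 4.2.** *The map $\rho$ is an isomorphism onto $\ker\big(s^*:K^1(L_N)\to K^1(X)\big)$.*

*Proof.* Since $\|M\|<R$, scaling $M$ to zero gives a homotopy through invertibles
$$G_e\simeq\lambda e+1-e\qquad\text{on }X\times\partial D.\tag{4.3}$$
Thus $s^*\rho=0$. The map $s$ is a homotopy equivalence into $X\times D$, so it splits the restrictions $K^*(X\times D)\to K^*(L_N)$. Hence the boundary map $\partial$ takes $\ker s^*$ isomorphically onto $K_0(C_0(N))$. It suffices to prove that $\partial\rho$ is an isomorphism.

Put $E=C(D,C)\subset C(X\times D,M_r)$, and define
$$I=C_0(\operatorname{int}D,C),\qquad I'=C_0(N,M_r),$$
$$J=\{F\in E:\ F(x,\lambda)P_c(x)=0\text{ whenever }\lambda\notin c\}.$$
Then $J$ is an ideal of $E$, and there are inclusions $\iota:J\to I$ and $\iota':J\to I'$.

*Step 1: $\iota'$ induces an isomorphism on $K_0$.* The algebra $J$ consists of those $F\in I'$ for which $F(x,\lambda)$ lies in the corner of $P_c(x)$, where $c$ is the component containing $\lambda$. So $J$ is hereditary in $I'$.

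Multiply a section (4.1) by $\varphi(y)\psi(\lambda)$, with $\varphi$ supported near $x$ and $\psi$ supported in $c$. By (T2), the product lies in $J$. Such products have no common zero in $N$, so $J$ is full in $I'$. The inclusion of a full hereditary subalgebra induces an isomorphism on $K$-theory [Br, Ex].

*Step 2: $\iota$ induces an isomorphism on $K_*$.* List the distinct fibres of $N$ as $W_1,\dots,W_l$, in such a way that $W_i\subset W_j$ implies $i\le j$. By (T2), the sets
$$X_j=\{x:N_x\in\{W_1,\dots,W_j\}\},\qquad 0\le j\le l,$$
are closed. Filter $J$ and $I$ by the ideals of functions that vanish over $X_j$.

On $S=X_j\setminus X_{j-1}$, the projections $P_c$ for the components $c$ of $W_j$ are continuous. Let $B_c$ be the algebra of sections of $\operatorname{End}(\operatorname{ran}P_c)$ over $S$ that vanish at infinity. On the subquotients belonging to $S$, the map $\iota$ is the inclusion
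$$\bigoplus_cC_0(c)\otimes B_c\longrightarrow\bigoplus_cC_0(\operatorname{int}D)\otimes B_c .$$
Indeed, restriction embeds the subquotients in these algebras. The images are closed. They are also dense, by a partition of unity argument applied to the sections (4.1) multiplied by cutoff functions $\varphi(y)\psi(\lambda)$.

Since $c$ is convex and open, the inclusion $C_0(c)\to C_0(\operatorname{int}D)$ is induced by a pointed map of $2$-spheres of degree one. It is therefore a homotopy equivalence. So $\iota$ induces isomorphisms on the $K$-theory of all the subquotients. The six-term sequence and the five lemma complete the step.

*Step 3: comparison.* The ideal $J$ is the kernel of the representation of $E$ in the bounded product of the algebras $\operatorname{End}(\operatorname{ran}P_c(x))$, indexed by the triples $(x,c,\lambda)$ with $\lambda\notin c$. By (4.2) and spectral permanence, $G_e$ is invertible modulo $M_k(J)$. Let $\operatorname{ind}(e)\in K_0(J)$ be its index.

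Naturality of the index map and (4.3) give
$$\iota'_*\operatorname{ind}(e)=\partial\rho[e],\qquad \iota_*\operatorname{ind}(e)=\beta[e].$$
Here $\beta[e]\in K_0(I)$ is the index of the loop $\lambda e+1-e$, so $\beta$ is the Bott isomorphism. Thus $\partial\rho=\iota'_*\,\iota_*^{-1}\beta$ is an isomorphism. ∎

## 5. Proof of Theorem B

For $A\in\mathcal N(\mu)$, the class $\kappa(A)$ is admissible. Property (a) follows from $\det(\lambda-A)=\mu$, and (b) follows by scaling $A$ to zero. On a compact subset of $\Omega$, neither conjugation nor a sufficiently small perturbation changes the class of $\lambda-A$. So $\kappa$ is invariant under $\approx$.

Let $N$ be a tube. For a component $c$ of $N_x$, let $m_c(x)\ge m$ be the number of roots of $\mu(x,\cdot)$ in $c$, counted with multiplicity. Say that an $n\times n$ matrix $T$ over $X$ *fits* $N$ if $T(x)$ has exactly $m_c(x)$ eigenvalues in $c$, for all $x$ and $c$. A matrix that fits $N$ also fits every tube containing $N$.

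**Proposition 5.1 (uniqueness).** *Let $A,B$ be normal matrices that fit $N$, with $[\lambda-A]=[\lambda-B]$ in $K^1(L_N)$. Suppose that either $\dim X\le2m$, or the set of $x$ with some $m_c(x)\ge2$ lies in a closed set of dimension at most $3$. Then there is a unitary $U$ over $X$ with*
$$\|UAU^*-B\|\le2\operatorname{mesh}N.$$

*Proof.* Apply Section 4 to $M=A\oplus B$, with $e=1\oplus0$ and $f=0\oplus1$. Both projections have rank tuple $(m_c(x))_c$, so they are full. Also $\rho[e]=[\lambda-A]$ and $\rho[f]=[\lambda-B]$.

By Proposition 4.2, $[e]=[f]$ in $K_0(C)$. Thus $e\oplus g\sim f\oplus g$ for some projection $g$. We conclude that $e\sim f$, by Lemma 2.1(2) in the first case and by Lemma 2.2 in the second.

The implementing partial isometry gives a unitary $U$ that carries the spectral subspace of $A(x)$ for each $c$ onto that of $B(x)$. Fix $z\in c$. On the latter subspace, $UAU^*$ and $B$ are both within $\operatorname{diam}c$ of the scalar $z$. The subspaces for different $c$ are orthogonal and reduce both matrices, which gives the estimate. ∎

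For existence we use the following theorem.

**Retraction theorem** [Ne, Sc]. *There is a continuous deformation retraction of $M_n(\mathbb C)$ onto the normal matrices along which the characteristic polynomial is constant.*

This is Neeman's retraction onto the Kempf–Ness set along orbit closures, applied to the conjugation action. The underlying flow is described explicitly in [NS]. Applying the retraction to the companion matrix of $\mu$ shows that $\mathcal N(\mu)$ is nonempty.

**Proposition 5.2 (existence).** *Suppose that $\dim X\le\max(3,2m)$. For every admissible class $\xi$ and every tube $N$, there is a normal matrix $B$ that fits $N$ and satisfies $[\lambda-B]=\xi|_{L_N}$.*

*Proof.* Apply Section 4 to some $M\in\mathcal N(\mu)$. By (b), $\xi|_{L_N}$ lies in $\ker s^*$. By Proposition 4.2, it equals $\rho([f]-[1_k])$ for some projection $f$ and some $k$.

To compute ranks, restrict to the Jordan curve $\{x\}\times\partial c\subset L_N$. For any projection $g$, the polynomial $\det G_g(x,\cdot)$, with the ordinary determinant, has all its zeros in $N_x$. The number of zeros in $c$ is the $c$-entry of $\operatorname{rk}g(x)$. So this entry is the winding number of $\rho[g]$ on $\partial c$.

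The winding number of $\xi$ on $\partial c$ is the sum of its winding numbers about the roots in $c$. By (a), this sum is $m_c(x)$. Hence
$$\operatorname{rk}f(x)-\operatorname{rk}1_k(x)=(m_c(x))_c\ge m .$$
Since $\dim X\le2m+1$, Lemma 2.1(1) embeds $1_k$ in $f$. The complement is a projection $e\in M_l(C)$ with
$$\rho[e]=\xi|_{L_N},\qquad\operatorname{rk}e(x)=(m_c(x))_c .$$

The range of $e$ is a vector bundle over $X$ of rank $n$. By (b) and (4.3), $[\lambda e+1-e]=n[\lambda]$ on $X\times\partial D$. By Bott periodicity, this bundle is stably trivial. It is therefore trivial, because either $n=1$ or $\dim X\le2n$.

Choose a continuous family of isometries $V(x):\mathbb C^n\to\mathbb C^{nl}$ with $VV^*=e$, and put $T=V^*M^{\oplus l}V$. Each $T(x)$ is unitarily equivalent to the direct sum, over $c$, of the compressions of $M(x)^{\oplus l}$ to $\operatorname{ran}\big(e(x)P_c(x)^{\oplus l}\big)$. So $T$ fits $N$. Moreover,
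$$G_e=V(\lambda-T)V^*+1-VV^*,$$
so $[\lambda-T]=\xi|_{L_N}$.

The retraction theorem deforms $T$ to a normal matrix $B$ without changing the characteristic polynomial. Thus $B$ fits $N$ and has the same class on $L_N$. ∎

*Proof of Theorem B.* Injectivity in (1) follows from Proposition 5.1 by letting the mesh tend to zero.

For (2), let $Z$ be the given neighbourhood. The roots are simple and uniformly separated on the compact set $X\setminus\operatorname{int}Z$. So for small mesh, all $m_c(x)$ equal $1$ outside $Z$, and Proposition 5.1 applies again.

For (3), apply injectivity in (1) to $\mu^k$ and use additivity of $\kappa$ under direct sums.

It remains to prove surjectivity in (1). Let $\xi$ be admissible. By Lemma 4.1 there are tubes $N_1\supset N_2\supset\cdots$ with $\operatorname{mesh}N_j\le2^{-j}$. Choose $B_j$ for $N_j$ by Proposition 5.2.

Both $B_j$ and $B_{j+1}$ fit $N_j$ and have class $\xi$ on $L_{N_j}$. By Proposition 5.1, we may conjugate $B_2,B_3,\dots$ successively so that $\|B_{j+1}-B_j\|\le2^{1-j}$. The limit $B$ is normal. Its characteristic polynomial is $\mu$, because the meshes tend to zero.

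For compact $L\subset\Omega$ and large $j$, we have $L\subset L_{N_j}$ and $[\lambda-B]=[\lambda-B_j]=\xi$ on $L$. Hence $\kappa(B)=\xi$. ∎

## 6. Dimension at most three

We use one elementary observation.

**(P)** Suppose that $X$ is compact and $\mu$ has only simple roots. If $A,B\in\mathcal N(\mu)$ are sufficiently close, then $\sum_zP^B_zP^A_z$ is continuous and close to $1$. Here $z$ runs over the roots, and $P_z^A,P_z^B$ are the eigenprojections. The unitary part of this sum is close to $1$ and conjugates $A$ to $B$. So for such $\mu$, the relation $\approx$ is unitary equivalence.

*Proof of Corollary C.* The generators $x_1,x_3$ define a map $GL_\infty(\mathbb C)\to K(\mathbb Z,1)\times K(\mathbb Z,3)$. Its homotopy fibre is $4$-connected, with $\pi_5=\mathbb Z$. Both generators are primitive. So for finite complexes $L$ of dimension at most $5$, there is a natural exact sequence
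$$H^5(L)\to K^1(L)\to H^1(L)\oplus H^3(L)\to0 .$$
Passing to the direct limit over nerves gives the same sequence for compact Hausdorff $L$ of dimension at most $5$.

Let $L\subset X\times D$ be closed. Since $\dim(X\times D)\le5$, the restriction $H^5(X\times D)\to H^5(L)$ is onto. Its source is $H^5(X)=0$. Therefore $K^1(L)\cong H^1(L)\oplus H^3(L)$, naturally in $L$.

Under this isomorphism, $\kappa(A)=([\mu],\gamma(A))$, where $[\mu]$ is the class of the nonvanishing function $\mu$. Any class of the form $([\mu],\gamma)$ satisfies (a). Since $\mu\simeq\lambda^n$ on $X\times\partial D$, it satisfies (b) exactly when $\gamma$ vanishes there. Theorem B(1) now gives the bijection.

Let $N$ range over the open neighbourhoods of $Y$ in $X\times\operatorname{int}D$. As in Proposition 4.2, the coboundary identifies $\ker s^*\subset H^3((X\times D)\setminus N)$ with $H^4_c(N)$. This includes the case $N=X\times\operatorname{int}D$. Consequently,
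$$\Gamma(\mu)\cong\ker\Big(\varprojlim_NH^4_c(N)\to H^4_c(X\times\operatorname{int}D)\Big).$$

(1) If the roots are simple, then $Y\to X$ is a finite covering, and the neighbourhoods $Y\times(\text{small disc})$ are cofinal. Under the Thom isomorphisms, the displayed map is the Pontryagin–Thom description of the transfer $H^2(Y)\to H^2(X)$. Now use (P).

(2) Poincaré duality gives $H^4_c(N)\cong H_{d-2}(N)$, naturally for inclusions of open sets. The inverse limit of these groups is $\check H_{d-2}(Y)$.

(3) The resolvent class of a diagonalizable matrix is a sum of classes of scalar functions, and $x_3$ vanishes on these. Applying this on each compact subset of $\Omega$ shows that $\gamma(A)=0$ if $A$ is a limit of diagonalizable matrices. Conversely, the ordered eigenvalues of $A$ are continuous, so they form a diagonal matrix $\Lambda\in\mathcal N(\mu)$. If $\gamma(A)=0=\gamma(\Lambda)$, then $A\approx\Lambda$. ∎

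*Proof of Corollary D.* Necessity is clear. Suppose that the invariants agree. Then $A\approx B$ by Corollary C. By (P), the matrices are unitarily equivalent over every compact set disjoint from $\Delta=\Delta_A=\Delta_B$.

Near $x_0\in\Delta$, smooth unitary frames adapted to the spectral projections put $A$ and $B$ in the forms
$$(t+a\cdot\sigma)\oplus\Lambda,\qquad(t+b\cdot\sigma)\oplus\Lambda .$$
Here $\sigma$ is the triple of Pauli matrices, $t$ is scalar, $\Lambda$ is diagonal, and $|a|=|b|$. By genericity, $a$ and $b$ are local diffeomorphisms $(X,x_0)\to(\mathbb R^3,0)$. It follows that $\Delta$ is finite, and that $b=Oa+o(|a|)$ for an orthogonal matrix $O$.

On a small sphere about $x_0$, the upper eigenline bundles of the two $2\times2$ blocks are isomorphic. Up to a common sign, their Chern numbers are the degrees of $a/|a|$ and $b/|b|$. So $\det O=1$. After conjugating by a constant element of $SU(2)$, we may assume that $O=1$.

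The upper eigenprojections $p,q$ of the two blocks now satisfy $p-q\to0$ as $x\to x_0$. The unitary part of $qp+(1-q)(1-p)$ conjugates $p$ to $q$, and it extends continuously by $1$ at $x_0$. Thus there is a unitary $V$ with $VAV^*=B$ on a closed ball about $x_0$.

Choose such balls, pairwise disjoint, about all points of $\Delta$. Let $U$ conjugate $A$ to $B$ on the complement of smaller concentric open balls. On each shell $S^2\times[0,1]$ between the two balls, $V^*U$ commutes with $A$. The shell is simply connected, so
$$V^*U=\sum_j\exp(ih_j)P_j,$$
where the $P_j$ are the eigenprojections of $A$ and the $h_j$ are continuous real functions. If $\tau\in[0,1]$ is the shell coordinate, then $V\sum_j\exp(i\tau h_j)P_j$ conjugates $A$ to $B$. It agrees with $V$ on the inner sphere and with $U$ on the outer sphere. Gluing gives a global unitary. ∎

## 7. Sharpness

**Theorem A fails in dimension four.** Let $A\in M_4(C(S^4))$ be the projection onto the quaternionic Hopf bundle, and let $B$ be a constant projection of rank two. They are locally unitarily equivalent, and $H^2(S^4;\mathcal K_A)=H^2(S^4;\mathbb Z^2)=0$. They are not unitarily equivalent, because their ranges have different second Chern classes.

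**Theorem B(1) fails in dimension four when $m=1$.** This is a variant of Kadison's example [Ka]. Write the points of the closed unit ball of $\mathbb R^4$ as $tu$, with $0\le t\le1$ and $u\in S^3=SU(2)$. Put
$$\sigma_3=\operatorname{diag}(1,-1),\qquad A(tu)=t\,u\sigma_3u^*,\qquad B(tu)=t\sigma_3 .$$

Suppose that $wBw^*$ is very close to $A$ for a unitary $w$ on the ball. By (P), $w|_{S^3}$ is homotopic to an exact intertwiner. Such an intertwiner is the product of $u$ and a map from $S^3$ to the diagonal torus, so it generates $\pi_3(U(2))$. This is impossible, since $w$ extends over the ball. Hence $A\not\approx B$.

Let $u'$ act as $u^{-1}$ on the positive eigenspace of $\sigma_3\oplus\sigma_3$, and as $1$ on the negative eigenspace. The map $(u\oplus1)u':S^3\to U(4)$ is null-homotopic and conjugates $B\oplus B$ to $A\oplus B$. Use it for $t\ge\varepsilon$, and extend it over $t\le\varepsilon$. The resulting error is at most $2\varepsilon$. So $A\oplus B\approx B\oplus B$, and therefore $\kappa(A)=\kappa(B)$.

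**Theorem B(1) fails in dimension $2m+1$ when $m\ge2$.** Since $\pi_{2m}(U(m))=\mathbb Z/m!$ [Bo], there is a nontrivial bundle of rank $m$ over $S^{2m+1}$. It is stably trivial, because $\widetilde K^0(S^{2m+1})=0$. Realize it as the range of an $n\times n$ projection $p$ with $n\ge2m$, and let $q$ be a constant projection of rank $m$.

For a suitable constant projection $g$, the projections $p\oplus g$ and $q\oplus g$ are unitarily equivalent. Hence $\kappa(p)=\kappa(q)$. But $p\not\approx q$, since close projections have isomorphic ranges.

**The invariants of Theorems A and B differ.** Let $\varphi:S^2\to[0,\infty)$ be continuous with exactly one zero. Let $p_k\in M_2(C(S^2))$ be a rank-one projection with Chern number $k$, and put $A_k=\varphi p_k$. These matrices are locally unitarily equivalent. Their common set $Y$ is connected, so they are all approximately unitarily equivalent by Corollary C(2). However, $\mathcal K_{A_j}=\mathbb Z^2$ and $\theta(A_j,A_k)=\pm(k-j,\,j-k)$, so no two of them are unitarily equivalent.
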